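# Optimal Nash Welfare Guarantees for Submodular Coverage and Public Goods

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the selection of a fair and efficient outcome for an arbitrary number of agents with monotone submodular valuations. The outcome is either a coverage solution or a set of public goods subject to a matroid constraint. As in prior work, the valuations are smoothed: every agent starts with at least the value of her best single element. We develop a randomized polynomial-time $\left(\frac{e}{e-1}+\varepsilon\right)$-approximation algorithm for weighted Nash social welfare that uses only value queries. The ratio is optimal, and it equals the optimal ratio for utilitarian welfare. It holds for every $p$-mean welfare with $-1\le p\le 1$, and it is NP-hard to attain for every $p<-1$. For private goods, the result gives the ratio $\frac{e}{e-1}+\varepsilon$ up to one good per agent. We also obtain a constant-factor approximation for unsmoothed Nash social welfare when $k\ge n$ public goods are selected for $n$ agents, improving a known $O(n)$ bound.

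## 1 Introduction

Many collective decisions serve several agents at once. A schedule determines who receives a service in each period, and a committee or a list of public projects is shared by everyone. If the agents have diminishing returns, their total value is a monotone submodular function. The best approximation ratio for maximizing it under a matroid constraint is $\frac{e}{e-1}\approx1.582$ [CCPV11, Fei98]. Total value, however, ignores how the benefits are distributed. This paper asks whether the same ratio can be attained for objectives that account for fairness.

Our starting point is the fair coverage model of Barman, Krishna, Narahari, and Sadhukhan [BKNS22]. Their motivating example is a grid operator who decides which consumers to supply in each of $T$ periods. They give an $(18+o(1))$-approximation for Nash social welfare when an agent's value is one plus the number of periods in which she is served. They ask for an extension to values that vary across periods. In such applications the periods can also be substitutes, since an hour of power is worth less to a household that has just charged its batteries. Submodular valuations capture both effects.

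**Combinatorial Constraints.** We consider two kinds of instances. In a *coverage instance*, we choose a set of agents $F_t\in\mathcal I_t$ for every period $t\in[T]$. The families $\mathcal I_t$ are accessed through an algorithm for approximate weight maximization. In a *matroid instance*, we choose an independent set of public goods. Matroid instances include committee selection and public decision making. The allocation of private goods is a special case of both kinds.

**Agents' Valuations.** Each agent has a monotone submodular valuation $v_i$, over the periods in which she is served or over the selected goods. We call $v_i$ *$s$-smoothed* if $v_i(\emptyset)$ is positive and at least $s$ times every marginal value. The valuations of [BKNS22] are $1$-smoothed. So are those in the smooth Nash welfare objective that Fain, Munagala, and Shah [FMS18] use for matroids. Some assumption of this kind is needed: without smoothing, it is NP-hard to decide whether all agents can obtain a positive value [BKNS22].

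**Nash Social Welfare.** Given positive weights $w_i$ that sum to one, Nash social welfare (NSW) is the weighted geometric mean of the agents' values. It is the case $p=0$ of the *$p$-mean welfare* $(\sum_i w_iv_i^p)^{1/p}$. The case $p=1$ is utilitarian welfare, and smaller values of $p$ give more priority to agents who are worse off.

### 1.1 Our Results and Techniques

For $1$-smoothed valuations, we approximate weighted NSW within $\frac{e}{e-1}+\varepsilon$ in matroid instances and in coverage instances whose families admit an FPTAS (Theorem 1). More generally, an $\alpha$-approximation for weight maximization yields the ratio $1/(1-e^{-\alpha})+\varepsilon$. This gives the extension requested in [BKNS22], for all submodular valuations and under a weaker assumption on the families. The ratio $\frac{e}{e-1}+\varepsilon$ also holds for public goods under a budget constraint (Corollary 7).

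The algorithm handles $p$-mean welfare whenever the valuations are $s$-smoothed with $s\ge\max\{1,(1-p)/2\}$. Theorem 8 shows that the ratio $\frac{e}{e-1}$ cannot be improved for any $s$, and that it is NP-hard to attain if $s<(1-p)/2$. Hence the amount of smoothing that we use is exactly the amount needed for every $p\le-1$. For the standard choice $s=1$, the utilitarian ratio is attainable precisely down to the harmonic mean.

Finally, we remove smoothing when any $k$ public goods may be selected. If $k\ge n$, we approximate NSW within a factor of $14$. The ratio tends to $\frac{e}{e-1}$ as $k/n$ grows (Theorem 10).

Two direct approaches fall short of the optimal ratio. The logarithm of NSW is submodular, but a multiplicative guarantee for the logarithm does not give a constant factor for NSW. Alternatively, one can find a fractional solution that gives every agent a $1-1/e$ fraction of a target value in expectation, and then round it. An agent's value may depend on only a few elements, so it need not concentrate, and a separate analysis of the rounding loses a further factor.

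We analyze these two losses together. The value of an agent with target $V$ has a generating function bounded by that of a binomial variable with $V$ trials and success probability $1-1/e$ (Lemma 2). The agent keeps all of her initial value, although the desired ratio asks for only a $1-1/e$ fraction of it. This surplus pays for the fluctuations of the binomial (Lemma 3). The targets are defined by a relaxation with exponentially many constraints. We show that it suffices to check the constraints met by a few sampled runs of a random process, and we optimize against these constraints by online gradient ascent.

### 1.2 Additional Related Work and Applications

For private goods with submodular valuations, Garg, Kulkarni, and Kulkarni [GKK20] show that NSW is hard to approximate within any factor below $\frac{e}{e-1}$. They attain this ratio for a constant number of agents. For general $n$, Li and Vondrák [LV21] give the first constant factor; their continuous step alone loses a factor of $e$. Later work obtains $4+\varepsilon$ [GHLVV23] and $3.56+\varepsilon$, the latter for arbitrary weights [BFHLZ26]. See [Vis26, CFHLZ26] for recent progress on additive and subadditive valuations. Corollary 6 attains $\frac{e}{e-1}+\varepsilon$ for all $n$ and all weights if every agent also receives a copy of her favorite good. We do not obtain this ratio without the additional good.

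For public goods, local search on Nash-type objectives gives approximate core guarantees [FMS18, MSWW22]. Fluschnik et al. [FSTW19] study smoothed NSW under a budget. Garg, Kulkarni, and Murhekar [GKM21] give an $O(n)$-approximation for unsmoothed NSW when $k\ge n$. In multi-objective submodular maximization, the factor $1-1/e-\varepsilon$ is known for a constant number of objectives under a matroid constraint [CVZ10]. It is also known for $o(k/\log^3k)$ objectives under a cardinality constraint [Udw18]. Our main theorem places no restriction on the number of agents.

Several of our tools come from earlier work. The bound $U_i$ in Section 3 and the use of exponential clocks are due to Calinescu et al. [CCPV07], whose argument gives the first-moment version of Lemma 2. Comparisons with Poisson variables yield tight ratios for concave coverage problems [DMMS20, BFF21]. The optimization step is Zinkevich's algorithm [Zin03], with the approximate projection of Kakade, Kalai, and Ligett [KKL09]. Endowing an agent with her favorite good is a device from [GHLVV23].

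## 2 Notation and Preliminaries

An instance has a ground set $E$ of size $m$, a downward-closed family $\mathcal F\subseteq2^E$ of feasible sets, and monotone submodular valuations $v_1,\dots,v_n$ on $2^E$, given by value oracles.

* In a **coverage instance**, $E=[n]\times[T]$. A set is feasible if it is contained in $\{(i,t):i\in F_t\}$ for some $F_1\in\mathcal I_1,\dots,F_T\in\mathcal I_T$. The valuation $v_i$ depends only on the pairs $(i,t)$, $t\in[T]$. By monotonicity, allowing subsets does not change the problem.
* In a **matroid instance**, $\mathcal F$ consists of the independent sets of a matroid, given by an independence oracle.

Given nonnegative weights on $E$, the subroutine $\mathrm{MaxWt}$ returns a feasible set whose weight is at least $\alpha\in(0,1]$ times the maximum. For matroids, $\alpha=1$. For coverage instances, it suffices to run an $\alpha$-approximation algorithm on each $\mathcal I_t$. With an FPTAS, we can take $\alpha=1-\varepsilon$. We write $c=1-e^{-\alpha}$.

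For a positive vector $y$, let $M^w_p(y)=(\sum_iw_iy_i^p)^{1/p}$ and $M_0^w(y)=\prod_iy_i^{w_i}$. These means are nondecreasing in $p$. The welfare of a set $X$ is $W_p(X)=M_p^w(v_1(X),\dots,v_n(X))$, and $\mathrm{OPT}=\max_{X\in\mathcal F}W_p(X)$. Direct substitution shows that, for positive vectors $y$ and $u$,

$$
\frac{M_p^w(y)}{M_p^w(u)}=M_p^{\pi}\Big(\frac{y_1}{u_1},\dots,\frac{y_n}{u_n}\Big),\qquad\text{where }\pi_i=\frac{w_iu_i^p}{\sum_hw_hu_h^p}.\tag{1}
$$

By (1), rescaling the valuations can be absorbed into the weights. We may therefore write $s$-smoothed valuations as $v_i=s+f_i$. Here $f_i$ is monotone submodular, $f_i(\emptyset)=0$, and every marginal value $f_i(j\mid S)=f_i(S\cup\{j\})-f_i(S)$ lies in $[0,1]$.

**Random chains.** For $x\in[0,1]^E$, let each element $j$ arrive at an independent exponential time of rate $x_j$. Elements with $x_j=0$ never arrive. Let $R_\tau$ be the set of elements that have arrived by time $\tau$. The family $\mathcal C=\{R_\tau:\tau\ge0\}$ is a *random chain for $x$*. It contains $\emptyset$ and has at most $m+1$ members. To sample it, draw the elements of the support of $x$ without replacement, with probabilities proportional to $x$.

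**Rounding.** Let $x$ be given as a convex combination of indicator vectors of feasible sets. We use a procedure $\mathrm{Round}(x)$ that returns a random feasible set $X$ with

$$
\mathbb E\big[\phi(f_i(X))\big]\le\mathbb E\big[\phi(f_i(R_1))\big]\quad\text{for all }i\text{ and all convex nonincreasing }\phi.\tag{2}
$$

To obtain it, let $\widehat X$ contain each $j$ independently with probability $x_j$. The set $R_1$ contains each $j$ independently with probability $1-e^{-x_j}\le x_j$, so $\widehat X$ satisfies (2).

In a coverage instance, draw one set from the convex combination independently for every period $t$, and keep its pairs for that period. The union $X$ is feasible, and $f_i(X)$ is distributed as $f_i(\widehat X)$.

In a matroid instance, use randomized swap rounding [CVZ10]. In polynomial time, it returns an independent set $X$ such that $\mathbb E[h(X)]\ge\mathbb E[h(\widehat X)]$ for every monotone submodular function $h$. Applying this to the monotone submodular function $-\phi\circ f_i$ gives (2).

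## 3 Approximation Algorithm for Nash Social Welfare

Fix $p\le1$, and put
$$q=\max\{1,-p\},\qquad s=\frac{q+1}{2}.$$
For NSW, $q=s=1$. For $S\subseteq E$ and $x\in[0,1]^E$, define

$$
U_i(S;x)=f_i(S)+\frac1\alpha\sum_{j\in E}x_j\,f_i(j\mid S).
$$

If $x=\alpha\mathbf 1_O$, then submodularity gives $U_i(S;x)\ge f_i(O)$ for all $S$. Thus $\min_SU_i(S;x)$ is a natural target for agent $i$. The algorithm takes this minimum only over sampled chains. For a chain $\mathcal C$, write $Z_i(\mathcal C)=\min_{S\in\mathcal C}U_i(S;x)$.

> **Algorithm 1** ($\mathrm{Alg}$)
>
> **Input:** An instance with valuations $v_i=s+f_i$, and $\varepsilon\in(0,1]$.
>
> 1. Set $K=1+m/\alpha$, $N=\lceil n(K^2/\varepsilon)^q\rceil$, $\eta=\varepsilon\alpha^2/m$, $\delta=\varepsilon\eta/4$, $L=\lceil2m/(\varepsilon\eta)\rceil$, and $x^1=0$.
> 2. For $r=1,\dots,L$:
>    * (a) Draw $N$ independent random chains for $x^r$. For each $i$, let $S_i$ minimize $U_i(\cdot\,;x^r)$ over all sets in these chains. Set $V_i^r=U_i(S_i;x^r)$ and $u_i^r=s+V_i^r$.
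>    * (b) Set $X^r=\mathrm{Round}(x^r)$.
>    * (c) Define $\pi^r$ from $u^r$ as in (1). For $j\in E$, set $g_j^r=\frac1\alpha\sum_i\pi_i^r\,f_i(j\mid S_i)/u_i^r$.
>    * (d) Set $x^{r+1}=\mathrm{Project}(x^r,\,x^r+\eta g^r)$.
> 3. Return the set $X^r$ of largest welfare.
>
> **$\mathrm{Project}(x,y)$.** Repeat the following. Run $\mathrm{MaxWt}$ with weights $\max\{y_j-x_j,0\}$, and let $B$ be its output with the elements of weight zero removed. If $\langle y-x,\mathbf 1_B-x\rangle\le\delta$, return $x$. Otherwise, replace $x$ by $x+\frac\delta m(\mathbf 1_B-x)$.

Each $x^r$ is maintained as an explicit convex combination of feasible sets. We describe the algorithm with exact arithmetic. Computing each coordinate of $g^r$ to within $\varepsilon/m$ changes the bound in Lemma 5 by only $O(\varepsilon)$.

**Theorem 1 (Main Result).** *Fix $p\in(-\infty,1]$. Consider a coverage or matroid instance with arbitrary weights, whose valuations are monotone submodular and $\max\{1,(1-p)/2\}$-smoothed. Let $\rho=\frac{1+\varepsilon}{1-e^{-\alpha}}+\varepsilon$. In time polynomial in the input size, $1/\alpha$, and $1/\varepsilon$, $\mathrm{Alg}$ returns a feasible set $X$ with*
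$$
\mathbb E\left[\frac{\mathrm{OPT}}{W_p(X)}\right]\le\rho.
$$
*Moreover, if $p=0$ and $r$ is uniform in $[L]$, then every feasible set $O$ satisfies*
$$
\mathbb E\left[\sum_{i=1}^nw_i\,\frac{v_i(O)}{v_i(X^r)}\right]\le\rho.\tag{3}
$$

By Markov's inequality, the best of polynomially many runs is a $(\rho+\varepsilon)$-approximation, except with exponentially small probability. Inequality (3) is a form of proportional fairness. For every feasible $O$ and every $b>0$, the agents who value $O$ at least $b$ times as much as $X^r$ have expected total weight at most $\rho/b$.

### 3.1 Algorithm's Analysis

The first two lemmas concern one agent and one vector $x$, so we omit them from the notation. In both lemmas, $R_1$ and $\mathcal C$ come from the same arrival times.

**Lemma 2 (Binomial Comparison).** *For all real $V\ge0$ and $z\in(0,1]$,*
$$
\mathbb E\Big[z^{f(R_1)}\,\mathbf 1\{Z(\mathcal C)\ge V\}\Big]\le(1-c+cz)^V.
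$$

**Proof.** For $\tau\in[0,1]$, let $a(\tau)=z+(1-z)e^{-\alpha(1-\tau)}$. Then
$$a(0)=1-c+cz,\qquad a(1)=1,\qquad a\ge z,\qquad a'=\alpha(a-z).$$
Define $\Phi(\tau,S)=a(\tau)^{V-f(S)}z^{f(S)}$. Differentiating gives
$$
\partial_\tau\Phi(\tau,S)=\alpha\,\big(V-f(S)\big)\Big(1-\frac za\Big)\Phi(\tau,S).
$$
By convexity, $b^y\le1-(1-b)y$ for $b\in(0,1]$ and $y\in[0,1]$. Taking $b=z/a$ and $y=f(j\mid S)$, we get
$$
\Phi(\tau,S\cup\{j\})-\Phi(\tau,S)\le-f(j\mid S)\Big(1-\frac za\Big)\Phi(\tau,S).
$$
Consequently,
$$
\partial_\tau\Phi(\tau,S)+\sum_jx_j\big(\Phi(\tau,S\cup\{j\})-\Phi(\tau,S)\big)\le\alpha\,\big(V-U(S)\big)\Big(1-\frac za\Big)\Phi(\tau,S).
$$
The left side is the drift of $\Phi(\tau,R_\tau)$ when the finite-state Markov process $R_\tau$ is in state $S$. It is nonpositive whenever $U(S)\ge V$.

Let $\theta$ be the minimum of $1$ and the first time at which $U(R_\tau)<V$. Dynkin's formula gives
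$$\mathbb E[\Phi(\theta,R_\theta)]\le\Phi(0,\emptyset)=(1-c+cz)^V.$$
If $Z(\mathcal C)\ge V$, then $\theta=1$ and $\Phi(\theta,R_\theta)=z^{f(R_1)}$. Since $\Phi\ge0$, the lemma follows. ∎

The next lemma shows that smoothing pays for the fluctuations of $f(R_1)$.

**Lemma 3.** *Let $q\ge1$ and $s=(q+1)/2$. For all real $V\ge0$,*
$$
\mathbb E\left[\Big(\frac{s+V}{s+f(R_1)}\Big)^q\,\mathbf 1\{Z(\mathcal C)\ge V\}\right]\le c^{-q}.
$$

**Proof.** Since $s=1+(q-1)/2$, every $y\ge0$ satisfies
$$
\frac{\Gamma(q)}{(s+y)^q}=\int_0^\infty\big(\lambda e^{-\lambda/2}\big)^{q-1}e^{-\lambda y}\,e^{-\lambda}\,d\lambda.\tag{4}
$$
Define $\mu=\mu(\lambda)$ by $1-e^{-\mu}=c(1-e^{-\lambda})$. This is an increasing bijection from $(0,\infty)$ onto $(0,\alpha)$. It satisfies $\mu\le\lambda$ and $e^{-\lambda}d\lambda=c^{-1}e^{-\mu}d\mu$. Lemma 2, with $z=e^{-\lambda}$, states that
$$
\mathbb E\Big[e^{-\lambda f(R_1)}\,\mathbf 1\{Z(\mathcal C)\ge V\}\Big]\le e^{-\mu V}.
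$$
The function $\frac{\lambda e^{-\lambda/2}}{1-e^{-\lambda}}=\frac{\lambda/2}{\sinh(\lambda/2)}$ is decreasing. Since $\mu\le\lambda$, it follows that
$$
\lambda e^{-\lambda/2}\le\frac{1-e^{-\lambda}}{1-e^{-\mu}}\,\mu e^{-\mu/2}=\frac1c\,\mu e^{-\mu/2}.
$$
Apply (4) with $y=f(R_1)$, exchange expectation and integration, and use $q\ge1$:
$$
\begin{aligned}
\mathbb E\left[\frac{\Gamma(q)\,\mathbf 1\{Z(\mathcal C)\ge V\}}{(s+f(R_1))^q}\right]
&\le\int_0^\infty\big(\lambda e^{-\lambda/2}\big)^{q-1}e^{-\mu(\lambda)V}e^{-\lambda}\,d\lambda\\
&\le c^{-q}\int_0^\alpha\big(\mu e^{-\mu/2}\big)^{q-1}e^{-\mu V}e^{-\mu}\,d\mu
\;\le\;c^{-q}\,\frac{\Gamma(q)}{(s+V)^q}.
\end{aligned}
$$
The last step uses (4) with $y=V$. ∎

We next show that the targets are high on average over the rounds. We use the following property of the projection, proved in Appendix A.

**Claim 4.** *Each call $\mathrm{Project}(x,y)$ in $\mathrm{Alg}$ ends after $O(m^2/(\alpha\varepsilon)^2)$ iterations. For every feasible $O$, its output $x'$ satisfies $\|x'-\alpha\mathbf 1_O\|^2\le\|y-\alpha\mathbf 1_O\|^2+2\delta$.*

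**Lemma 5.** *For a feasible set $O$, let $A_r=\sum_i\pi_i^r\,v_i(O)/u_i^r$. In every execution of $\mathrm{Alg}$,*
$$\frac1L\sum_{r=1}^LA_r\le1+\varepsilon.$$

**Proof.** Write $o=\alpha\mathbf 1_O$. In round $r$, monotonicity and submodularity give
$$
v_i(O)\le s+f_i(S_i)+\sum_{j\in O}f_i(j\mid S_i)=u_i^r+\frac1\alpha\sum_{j\in E}f_i(j\mid S_i)\,(o_j-x_j^r).
$$
Multiplying by $\pi_i^r/u_i^r$ and summing over $i$, we obtain $A_r\le1+\langle g^r,o-x^r\rangle$.

Since $u_i^r\ge1$, the coordinates of $g^r$ lie in $[0,1/\alpha]$. Claim 4 therefore implies
$$
\|x^{r+1}-o\|^2\le\|x^r-o\|^2-2\eta\langle g^r,o-x^r\rangle+\frac{\eta^2m}{\alpha^2}+2\delta.
$$
Summing over $r$ and using $\|x^1-o\|^2\le m$ gives
$$
\frac1L\sum_{r=1}^L\langle g^r,o-x^r\rangle\le\frac m{2\eta L}+\frac{\eta m}{2\alpha^2}+\frac\delta\eta\le\frac\varepsilon4+\frac\varepsilon2+\frac\varepsilon4=\varepsilon.\qquad∎
$$

### 3.2 Proof of Theorem 1

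For fixed $p$, the running time is polynomial by Claim 4 and the choice of $N$ and $L$.

Fix a feasible set $O$ and a round $r$. We omit the superscript $r$ from $V$, $u$, and $\pi$. Let $\mathcal H$ be the history through step (a) of this round. It determines $x^r$, $V$, $u$, $\pi$, and $A_r$. Since $0\le V_i\le U_i(\emptyset;x^r)\le m/\alpha$, $f_i(O)\le m$, and $s\ge1$, we have
$$u_i/s\le K,\qquad v_i(O)/u_i\le K,\qquad A_r\le K.$$

Let $\mathcal C$ be a fresh random chain for $x^r$, and put
$$\beta=\sum_{i=1}^n\Pr\big[Z_i(\mathcal C)<V_i\mid\mathcal H\big].$$
The event $Z_i(\mathcal C)<V_i$ says that $\mathcal C$ is the unique minimizer of $Z_i$ among $N+1$ chains. Given $x^r$, these chains are independent and identically distributed. By symmetry,
$$
\mathbb E[\beta]\le\frac n{N+1}\le\Big(\frac{\varepsilon}{K^2}\Big)^q.\tag{5}
$$
Apply (2) with $\phi(y)=(s+y)^{-q}$, and then apply Lemma 3. For every agent $i$,
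$$
\mathbb E\left[\Big(\frac{u_i}{v_i(X^r)}\Big)^q\;\middle|\;\mathcal H\right]\le c^{-q}+K^q\beta.\tag{6}
$$
Since $-q\le p\le1$, identity (1) and the monotonicity of means give
$$
\frac{W_p(O)}{M_p^w(u)}\le A_r\qquad\text{and}\qquad\frac{M_p^w(u)}{W_p(X^r)}\le\left(\sum_i\pi_i\Big(\frac{u_i}{v_i(X^r)}\Big)^q\right)^{1/q}.
$$
The function $y\mapsto y^{1/q}$ is concave and subadditive. By (6), the rightmost expression therefore has conditional expectation at most $1/c+K\beta^{1/q}$. Using (5) and concavity again,
$$
\mathbb E\left[\frac{W_p(O)}{W_p(X^r)}\right]\le\frac{\mathbb E[A_r]}c+K^2\,\mathbb E[\beta]^{1/q}\le\frac{\mathbb E[A_r]}c+\varepsilon.
$$
By Lemma 5, the average of this bound over $r$ is at most $\rho$. Take $O$ to be optimal. The returned set is the best of the sets $X^r$, so the first assertion follows.

If $p=0$, then $q=1$ and $\pi=w$. Multiply (6) by $w_iv_i(O)/u_i$, sum over $i$, and use (5) to get
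$$
\mathbb E\left[\sum_iw_i\frac{v_i(O)}{v_i(X^r)}\right]\le\frac{\mathbb E[A_r]}c+\varepsilon.
$$
Averaging over $r$ proves (3). ∎

We record two consequences for NSW.

**Corollary 6 (Private Goods).** *Let $h_1,\dots,h_n$ be nonnegative monotone submodular valuations over indivisible goods, and let $j_i$ be a single good of largest value to agent $i$. In polynomial time, one can compute an allocation $(X_1,\dots,X_n)$ that, with high probability, satisfies*
$$
\prod_ih_i(X_i\cup\{j_i\})^{w_i}\ge\Big(1-\frac1e-\varepsilon\Big)\prod_ih_i(O_i)^{w_i}
$$
*for every allocation $(O_1,\dots,O_n)$.*

**Proof.** If $h_i(\{j_i\})=0$ for some $i$, then $h_i$ vanishes and there is nothing to prove. Otherwise, each function $S\mapsto h_i(S\cup\{j_i\})$ is monotone submodular, $1$-smoothed, and at least $h_i$. Apply Theorem 1 to these functions, with one period per good and with each $\mathcal I_t$ consisting of the singletons. ∎

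**Corollary 7 (Budgets).** *Suppose that public goods have positive costs, and a set is feasible if its cost is within a budget. For $1$-smoothed monotone submodular valuations and fixed $\varepsilon>0$, weighted NSW has a randomized polynomial-time $\left(\frac e{e-1}+\varepsilon\right)$-approximation.*

The proof appears in Appendix A.

## 4 Hardness of Approximation

This section shows that the ratio in Theorem 1 is optimal for $\alpha=1$. It also shows that the smoothing requirement is optimal for $p\le-1$. We use two known results, each valid for every fixed $\varepsilon>0$.

*Submodular Welfare.* Consider allocating goods among agents with monotone submodular valuations so as to maximize total value. Obtaining a $1-1/e+\varepsilon$ fraction of the optimum is NP-hard [KLMM08] and requires exponentially many value queries [MSV08].

*Maximum $k$-Coverage* [Fei98]. Given a family $\mathcal S$ of subsets of a universe $\Omega$ and an integer $k$, it is NP-hard to distinguish the following cases.

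* YES: some $k$ sets in $\mathcal S$ cover $\Omega$.
* NO: any $k$ sets in $\mathcal S$ cover at most a $1-1/e+\varepsilon$ fraction of $\Omega$.

**Theorem 8.** *Fix $p\le1$ and $s>0$. Consider $p$-mean welfare with equal weights and $s$-smoothed monotone submodular valuations.*

1. *Every constant approximation ratio below $\frac e{e-1}$ is NP-hard to attain and requires superpolynomially many value queries, even for private goods.*
2. *If $s<(1-p)/2$, then there is a constant $\gamma>0$ such that the ratio $\frac e{e-1}+\gamma$ is NP-hard to attain. This holds for coverage instances with explicitly listed families, and for partition matroid instances.*

The second part uses an expansion proved in Appendix B.

**Claim 9.** *Fix $p\le1$, $s>0$, and $b\in(0,1)$. As $d\to\infty$, the $p$-mean of the random variable $s+\mathrm{Bin}(d,b)$ equals*
$$b(s+d)+(1-b)\Big(s-\frac{1-p}2\Big)+o(1).$$

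**Proof of Theorem 8.** *Part 1.* Take a submodular welfare instance with valuations $h_1,\dots,h_n$ that vanish on $\emptyset$. Scale them by a common factor so that the largest singleton value is $1$. The optimal total value $\mathrm{SW}$ is then at least $1$.

For a large constant $d$, make $nd$ copies of the set of goods. In copy $a$, agent $i$ has valuation $h_{i+a}$, with indices modulo $n$. Let $f_i$ be the sum of her valuations over all copies, and let $v_i=s+f_i$. Each agent plays each original role $d$ times, so $\mathrm{OPT}\ge d\cdot\mathrm{SW}$.

The $p$-mean is at most the arithmetic mean. A $\rho$-approximate allocation therefore has $\sum_if_i\ge n(d\cdot\mathrm{SW}/\rho-s)$. In one of the $nd$ copies, its total value is at least $(1/\rho-s/d)\,\mathrm{SW}$. If $\rho<\frac e{e-1}$ and $d$ is large, both lower bounds for submodular welfare apply.

*Part 2.* Let $G(d,b)$ denote the $p$-mean in Claim 9. Since $s<(1-p)/2$, we can fix $d$ with $G(d,1-1/e)<(1-1/e)(s+d)$. By continuity, we can then fix $b\in(1-1/e,1)$ such that
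$$
\frac{s+d}{G(d,b)}>\frac e{e-1}.\tag{7}
$$
Take a maximum $k$-coverage instance whose NO case has covered fraction at most $b$. The agents are the tuples in $\Omega^d$. There are $dk$ periods, divided into $d$ blocks of $k$ periods. In a period of block $a$, one chooses a set $S\in\mathcal S$ and serves the agents whose $a$th coordinate lies in $S$. An agent's value is $s$ plus the number of blocks in which she is served. These valuations are monotone submodular and $s$-smoothed, and the instance has polynomial size.

In the YES case, every agent can obtain $s+d$. In the NO case, fix any solution and choose an agent uniformly at random. Her coordinates are independent, so she is served in the different blocks independently, each with probability at most $b$. The welfare is therefore at most $G(d,b)$, and (7) gives the required gap.

The same instance is a partition matroid instance whose goods are the pairs $(t,S)$, with one part for each period $t$. ∎

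## 5 Approximation in the Absence of Smoothing

We now select at most $k\le m$ public goods to maximize $\mathrm{NSW}(X)=\prod_if_i(X)^{w_i}$. The functions $f_i$ are monotone submodular, with $f_i(\emptyset)=0$.

**Theorem 10.** *This problem has randomized polynomial-time algorithms with the following approximation ratios:*

1. *$5e+\varepsilon$, if $w_i\ge1/k$ for all $i$. For equal weights, the condition is $k\ge n$.*
2. *$\left(\frac e{e-1}+\varepsilon\right)\frac k{k-n}$, for arbitrary weights, if $k>n$.*

The condition $k\ge n$ cannot be relaxed to $k\ge\gamma n$ for a constant $\gamma<1$. In the vertex cover reduction of [BKNS22], the goods are vertices and the agents are edges. Add agents who each value only one new good of their own, and increase $k$ by one for each of them. The ratio $k/n$ approaches $1$, while deciding whether the optimum is positive remains NP-hard.

We may assume that no $f_i$ vanishes identically. Scale $f_i$ so that a favorite good $j_i$ of agent $i$ has value $1$. For the first part, run $\mathrm{Alg}$ with $p=0$ and $\alpha=1$ on the valuations $1+f_i$. Replace $\mathrm{Round}(x)$ by the following procedure, and return the candidate of largest unsmoothed NSW.

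> 1. Make $k$ independent draws. Each draw selects good $j$ with probability $x_j/k$, and nothing with the remaining probability. Let $Q_\ell$ be the set selected by the first $\ell$ draws.
> 2. Call agent $i$ *satisfied at $\ell$* if $f_i(Q_\ell)\ge1$. Let $\ell^*$ be the largest $\ell\in\{0,\dots,k\}$ at which the satisfied agents have total weight at least $\ell/k$.
> 3. Return $X=Q_{\ell^*}\cup\{j_i:i\text{ is not satisfied at }\ell^*\}$.

The unsatisfied agents have total weight at most $1-\ell^*/k$. Each has weight at least $1/k$, so there are at most $k-\ell^*$ of them. Hence $|X|\le k$.

Fix a round and condition on its targets $V_i$. They satisfy $V_i\le U_i(\emptyset;x)\le k$. Define
$$
D_i=\max_{0\le\ell\le k}\frac{1+V_i\ell/k}{\max\{1,f_i(Q_\ell)\}},
$$
and note that $D_i\le1+k$.

**Lemma 11.** *The returned set satisfies $\mathrm{NSW}(X)\ge\frac1e\prod_i\left(\frac{1+V_i}{D_i}\right)^{w_i}$.*

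**Proof.** Let $\ell_i$ be the maximum of $\ell^*$ and the last index in $\{0,\dots,k\}$ at which $i$ is not satisfied. Every agent has $f_i(X)\ge\max\{1,f_i(Q_{\ell^*})\}$. If $\ell_i>\ell^*$, then $f_i(Q_{\ell_i})<1$. In either case,
$$
f_i(X)\ge\max\{1,f_i(Q_{\ell_i})\}\ge\frac{1+V_i\ell_i/k}{D_i}\ge\frac{1+V_i}{D_i}\cdot\frac{\ell_i+1}{k+1}.
$$
The last inequality holds because $(1+V\ell_i/k)/(1+V)$ is nonincreasing in $V$, and $V_i\le k$.

For every $\ell\in[k]$, the agents with $\ell_i<\ell$ have total weight at most $\ell/k$. If $\ell\le\ell^*$, there are no such agents. If $\ell>\ell^*$, they are all satisfied at $\ell$, and the bound follows from the maximality of $\ell^*$.

Thus, when $i$ is drawn according to $w$, the variable $\ell_i+1$ stochastically dominates a uniform element of $[k]$. Therefore
$$
\prod_i\Big(\frac{\ell_i+1}{k+1}\Big)^{w_i}\ge\frac{(k!)^{1/k}}{k+1}\ge\frac1e,
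$$
where we used $(k+1)^k/k!=\prod_{h=1}^k(1+1/h)^h\le e^k$. ∎

If the draws are continued indefinitely, the sets $Q_0,Q_1,\dots$ form a fresh random chain $\mathcal C$ for $x$.

**Lemma 12.** *For every agent $i$, we have $\mathbb E\big[D_i\,\mathbf 1\{Z_i(\mathcal C)\ge V_i\}\big]\le5$.*

**Proof.** Write $V=V_i$ and $Y_\ell=f_i(Q_\ell)$. Fix $b\ge3$, let $z=1/(b-2)$, and define
$$
\Psi_\ell=z^{Y_\ell}\exp\Big(\frac{1-z}k\sum_{h=0}^{\ell-1}(V-Y_h)\Big).
$$
If $U_i(Q_\ell;x)\ge V$, the convexity bound used in Lemma 2 gives
$$
\mathbb E\big[z^{Y_{\ell+1}-Y_\ell}\mid Q_0,\dots,Q_\ell\big]\le1-\frac{1-z}k\big(U_i(Q_\ell;x)-Y_\ell\big)\le e^{-(1-z)(V-Y_\ell)/k}.
$$
Hence $\Psi$, stopped when $U_i(Q_\ell;x)<V$ first occurs, is a nonnegative supermartingale with initial value $1$. If $Z_i(\mathcal C)\ge V$, it is never stopped.

Suppose that $D_i>b$. Then some $\ell\le k$ has $1+V\ell/k>by$, where $y=\max\{1,Y_\ell\}$. For this $\ell$,
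$$
\frac1k\sum_{h<\ell}(V-Y_h)\ge\frac{V\ell}k-y>(b-1)y-1\ge(b-2)y.
$$
Since $e^{b-3}\ge b-2$ and $y\ge1$, we obtain
$$
\Psi_\ell\ge\big(z\,e^{(1-z)(b-2)}\big)^y=\Big(\frac{e^{b-3}}{b-2}\Big)^y\ge\frac{e^{b-3}}{b-2}.
$$
The maximal inequality for nonnegative supermartingales now gives
$$\Pr[D_i>b\text{ and }Z_i(\mathcal C)\ge V]\le(b-2)e^{3-b}.$$
The expectation in the lemma is therefore at most $3+\int_3^\infty(b-2)e^{3-b}\,db=5$. ∎

**Proof of Theorem 10.** Let $O$ be an optimal set, with $|O|=k$.

*Part 1.* The rounding step does not affect the vectors $x^r$, so Lemma 5 and inequality (5) still hold. Lemma 11 and the weighted AM–GM inequality give
$$
\frac{\mathrm{NSW}(O)}{\mathrm{NSW}(X^r)}\le e\prod_i\Big(\frac{1+f_i(O)}{1+V_i}\Big)^{w_i}\prod_iD_i^{w_i}\le e\,A_r\sum_iw_iD_i.
$$
By Lemma 12, the last sum has conditional expectation at most $5+K\beta$ given $\mathcal H$. The expected ratio in round $r$ is thus at most $5e\,\mathbb E[A_r]+e\varepsilon$. By Lemma 5, the best candidate has expected ratio at most $5e+6e\varepsilon$.

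*Part 2.* Let $J=\{j_1,\dots,j_n\}$. The valuations $v_i(S)=f_i(S\cup J)$ are $1$-smoothed. Run $\mathrm{Alg}$ on them with $p=0$ and cardinality bound $k-n$, and add $J$ to its output.

By submodularity, a uniformly random $(k-n)$-subset $O'$ of $O$ satisfies $\mathbb E[v_i(O')]\ge\frac{k-n}kf_i(O)$. Averaging (3) over $O'$ gives
$$
\mathbb E\left[\sum_iw_i\frac{f_i(O)}{f_i(X^r\cup J)}\right]\le\frac{\rho k}{k-n}.
$$
By the AM–GM inequality, the sum inside the expectation is at least $\mathrm{NSW}(O)/\mathrm{NSW}(X^r\cup J)$.

In both parts, rescaling $\varepsilon$ and repeating the algorithm gives the stated ratio with high probability. ∎

## 6 Conclusion and Future Work

For smoothed submodular valuations, weighted Nash social welfare has the same optimal approximation ratio as utilitarian welfare, in both coverage and matroid instances. With one unit of smoothing, the harmonic mean is the last $p$-mean for which this holds.

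The main remaining question is whether the additional good in Corollary 6 can be removed. The optimal ratio for unsmoothed public goods with $k=n$ is also open. Finally, it would be interesting to obtain the guarantee of Theorem 1 with a deterministic algorithm.

## A Missing Proofs from Section 3

**Proof of Claim 4.** Since $\|\mathbf 1_B-x\|^2\le m$, each update decreases $\|y-x\|^2$ by at least
$$2\cdot\frac\delta m\cdot\delta-\Big(\frac\delta m\Big)^2m=\frac{\delta^2}m.$$
The initial value is at most $\eta^2m/\alpha^2$, so there are at most $16m^2/(\alpha\varepsilon)^2$ updates.

Let $o=\alpha\mathbf 1_O$. In the last iteration, the choice of $B$ ensures that
$$\langle y-x',\mathbf 1_B\rangle\ge\alpha\sum_{j\in O}\max\{y_j-x'_j,0\}\ge\langle y-x',o\rangle.$$
The stopping condition then gives $\langle y-x',o-x'\rangle\le\delta$. Hence
$$
\|y-o\|^2=\|y-x'\|^2-2\langle y-x',o-x'\rangle+\|x'-o\|^2\ge\|x'-o\|^2-2\delta.\qquad∎
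$$

**Proof of Corollary 7.** Let $\kappa_j$ be the cost of good $j$, let $O$ be optimal, and put $h=\lceil1/\varepsilon\rceil$. If $|O|\le h$, enumeration finds $O$. Otherwise, let $H$ consist of the $h$ most expensive goods in $O$.

Smoothing implies $v_i(O)\le2v_i(O\setminus\{j\})$ for every $j$. By submodularity,
$$
\sum_{j\in H}\log\frac{v_i(O)}{v_i(O\setminus\{j\})}\le2\sum_{j\in H}\frac{v_i(O)-v_i(O\setminus\{j\})}{v_i(O)}\le2.
$$
Taking the weighted average over agents shows that some $j^*\in H$ satisfies $W_0(O\setminus\{j^*\})\ge e^{-2/h}\,\mathrm{OPT}$. We try all choices of $H$ and $j^*$ and return the best result.

For the correct choice, form a residual instance. Its goods are those outside $H$ that cost at most $\min_{j\in H}\kappa_j$. Its budget is the original budget minus the cost of $H$. Its valuations are $S\mapsto v_i(S\cup(H\setminus\{j^*\}))$, which are $1$-smoothed. The set $O\setminus H$ is feasible in this instance. Run $\mathrm{Alg}$ on it, using the knapsack FPTAS for $\mathrm{MaxWt}$ and the following rounding procedure.

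While two coordinates $j,j'$ are fractional, consider the maximal segment of the unit cube through $x$ in the direction $\mathbf 1_{\{j\}}/\kappa_j-\mathbf 1_{\{j'\}}/\kappa_{j'}$. Move to a random endpoint, chosen so that the expectation of $x$ is preserved. If one fractional coordinate remains, round it while preserving its expectation.

The multilinear extension of a submodular function is convex along each of these segments and linear in each coordinate. Thus (2) holds, and this is the only property of the rounding used in the welfare analysis. Each two-coordinate step preserves cost. The rounded set therefore exceeds the residual budget by at most $\kappa_{j^*}$, so its union with $H\setminus\{j^*\}$ is feasible. The expected ratio is at most $e^{2/h}\rho=\frac e{e-1}+O(\varepsilon)$. ∎

## B Missing Proof from Section 4

**Proof of Claim 9.** Let $Y=s+\mathrm{Bin}(d,b)$, $\mu=s+bd$, and $\Delta=Y/\mu-1$. Then
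$$\mathbb E[\Delta]=0,\qquad\mathbb E[\Delta^2]=\frac{b(1-b)d}{\mu^2},\qquad\mathbb E|\Delta|^3=O(d^{-3/2}).$$
The event $|\Delta|>1/2$ has probability exponentially small in $d$. Since $s\le Y\le s+d$, its contribution to the expectations below is exponentially small as well. For $p\ne0$, Taylor expansion gives
$$
\mathbb E\big[(1+\Delta)^p\big]=1+\frac{p(p-1)}2\,\mathbb E[\Delta^2]+O(d^{-3/2}).
$$
For $p=0$, it gives $\mathbb E[\log(1+\Delta)]=-\frac12\mathbb E[\Delta^2]+O(d^{-3/2})$. In both cases, the $p$-mean of $Y$ is
$$
\mu\Big(1-\frac{1-p}2\,\mathbb E[\Delta^2]+O(d^{-3/2})\Big)=s+bd-\frac{(1-p)(1-b)}2+o(1).
$$
Rearranging yields the claim. ∎
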